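# A martingale proof of one-endedness for the null recurrent Bridge Graph

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Bridge Graph of a Markov chain is formed by the coalescing trajectories launched from a fixed state at all integer times. Baccelli, Haji-Mirsadeghi and Khaniha proved that, for a null recurrent chain, its components are one-ended if it is connected or, more generally, if any two trajectories can meet. They deduced that the potential dynamics has a locally finite steady state with infinite mean. Their proof uses the classification of unimodular family forests. Here the theorem is derived from the maximal inequality for one nonnegative martingale, with no use of unimodularity or aperiodicity. The accompanying theorems on the taboo and potential point processes are proved as well. The same martingale gives a necessary and sufficient condition for one-endedness under an arbitrary coupling.

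## 1. Introduction

Consider an irreducible recurrent Markov chain on a countable set $\mathcal S$, a reference state $s^*$, and the invariant measure $\sigma$ with $\sigma(s^*)=1$. Drive the chain by i.i.d. random maps, as in coupling from the past [12], and release a particle from $s^*$ at every integer time. The trajectories of the particles form the Bridge Graph. The number of particles at state $y$ at time $t$ is denoted by $\pi_t(y)$.

For an aperiodic positive recurrent chain, each component of this graph contains a bi-infinite path [4], along which $\pi$ is infinite. The central theorem of Baccelli, Haji-Mirsadeghi and Khaniha [2] is that null recurrent chains behave in the opposite way: if any two trajectories can meet, then $\pi$ is finite everywhere and there is no bi-infinite path.

The proof in [2] constructs a unimodular forest of recurrence times and applies the foil classification theorem of [3] to it. A single bi-infinite path in that forest is excluded by mass transport, and several are excluded by a merging argument. The conclusion is then carried back to the Bridge Graph by showing that its bi-infinite paths would be bi-recurrent. More recently, Baccelli and Khezeli [5] gave one-endedness criteria for coalescing Markov trajectories on unimodular graphs. Those criteria concern independently chosen edges, whereas [2] allows any dependence within a time step.

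The aim of the present paper is to replace the argument of [2] by the inequality

$$
\mathbb P[\pi_0(y)=\infty]\le \frac{\sigma(y)}{\sigma(C)}, \tag{1}
$$

valid for every nonempty finite set $C$ that the random maps can send to a single state. If any two trajectories can meet, every such finite set qualifies. Null recurrence means that $\sigma(\mathcal S)=\infty$, so the probability in (1) is zero.

Inequality (1) holds because the $\sigma$-measure of the set of states at time $-n$ that lead to $y$ at time $0$ is a martingale. This martingale is classical. For finite $\sigma$, it underlies the correspondence between stationary distributions and invariant measures of random dynamical systems [10, Theorem 4.2.9], which is applied to positive recurrent chains in [6]. It is also the familiar cluster-size martingale of the voter model. The idea of weighing collapsible sets by the invariant measure appears, for finite automata, in Friedman's work on road coloring [7]. The contribution here is the use of these ideas with an infinite invariant measure.

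Section 2 states the results. Section 3 proves (1) and the structural properties of the Bridge Graph; the whole proof of one-endedness is in Subsections 3.1 and 3.2. Section 4 treats the two measure-valued dynamics. Section 5, which is not needed for the results of [2], shows that (1) is sharp. The Appendix contains examples. The sampling algorithms and other applications in [2] are not revisited.

## 2. Main Definitions and Results

Throughout, $P=(p_{xy})$ is an irreducible recurrent transition matrix on $\mathcal S$. Let $(F_t)_{t\in\mathbb Z}$ be i.i.d. random maps from $\mathcal S$ to itself with $\mathbb P[F_t(x)=y]=p_{xy}$. In the notation of [2], $F_t(x)=h(x,\xi_t^x)$. For fixed $t$, the variables $F_t(x)$, $x\in\mathcal S$, may be coupled in any way. If they are independent, the coupling is called **totally independent**. Put

$$
F_{s,t}=F_{t-1}\circ\cdots\circ F_s\quad (s<t),\qquad F_{t,t}=\mathrm{id}.
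$$

The **Doeblin Graph** joins each $(t,x)\in\mathbb Z\times\mathcal S$ to its **parent** $(t+1,F_t(x))$. Thus ancestors lie in the future, and children and descendants in the past. The **trajectory** of $(s,x)$ is the path $(t,F_{s,t}(x))_{t\ge s}$. The **Bridge Graph** $B$ is the union of the trajectories of the vertices of the **time axis** $\mathbb Z\times\{s^*\}$. Its **$S$-set** at time $t$ is $B_t=\{y:(t,y)\in B\}$.

The graph $B$ is a forest, since an earliest vertex on a cycle would have two parents. Two vertices are in the same component exactly when their trajectories meet, because meeting is an equivalence relation that holds for neighbors.

The **Potential Point Process** and the **Taboo Point Process** are

$$
\pi_t=\sum_{s\le t}\delta_{F_{s,t}(s^*)},\qquad
\tau_t=\sum_{s\le t}\mathbf 1\{F_{s,u}(s^*)\ne s^*\text{ for all } s<u\le t\}\,\delta_{F_{s,t}(s^*)}. \tag{2}
$$

Both have support $B_t$. For $\tau_t$, this is seen by considering the last visit of a trajectory to $s^*$ up to time $t$.

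The **meeting condition** is

$$
\text{for all }x,x'\in\mathcal S\text{ there is }n\text{ such that }\ \mathbb P[F_{0,n}(x)=F_{0,n}(x')]>0. \tag{M}
$$

It is the hypothesis of [2, Proposition 2.3], restricted to equal starting times. The main theorem below contains Propositions 2.2, 2.3, 6.5 and 6.6 of [2].

**Theorem 2.1.** *Let $P$ be null recurrent. Assume that (M) holds, or that $B$ is connected with positive probability. Then, almost surely:*

1. *$\pi_t(y)<\infty$ for all $t$ and $y$;*
2. *every vertex of $B$ has finitely many descendants in $B$, every component of $B$ has one end, and $B$ contains no bi-infinite path;*
3. *every $S$-set is infinite.*

For a map $f:\mathcal S\to\mathcal S$ and a measure $M$ with values in $\{0,1,\dots,\infty\}$, write $f_*M(y)=\sum_{x:f(x)=y}M(x)$. The **Taboo Dynamics** and the **Potential Dynamics** are

$$
H^T(M,f)=\mathbf 1_{\mathcal S\setminus\{s^*\}}\,f_*M+\delta_{s^*},\qquad H^P(M,f)=f_*M+\delta_{s^*}.
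$$

The next statement contains Theorems 2.6, 2.7, 2.9 and 2.10 of [2].

**Theorem 2.2.** *For every coupling, the process $(\tau_t,\pi_t)_{t\in\mathbb Z}$ is stationary, $(\tau_t,\pi_t)$ is independent of $(F_u)_{u\ge t}$, and*

$$
\tau_{t+1}=H^T(\tau_t,F_t),\qquad \pi_{t+1}=H^P(\pi_t,F_t), \tag{3}
$$

$$
\mathbb E[\tau_t(y)]=\sigma(y),\qquad \mathbb E[\pi_t(y)]=\sum_{n\ge0}P^n(s^*,y)=\infty. \tag{4}
$$

*The steady state $\tau_t$ is a.s. finite at every state. Under the assumptions of Theorem 2.1, so is $\pi_t$.*

The remaining statements of [2, Section 2] concern unimodularity and examples. A random rooted marked graph $(G,o)$ is **unimodular** [1] if

$$
\mathbb E\sum_{v}g(G,o,v)=\mathbb E\sum_v g(G,v,o) \tag{5}
$$

for every measurable, isomorphism-invariant $g\ge0$. A random graph is **unimodularizable** if some unimodular graph gives the same probability to every event that does not depend on the root. **Local unimodularity** [9] on a set of vertices containing the root means that (5) holds with both sums restricted to that set.

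**Proposition 2.3.** *Let $P$ be null recurrent and let $B$ be a.s. a tree. Mark each vertex by its state. Then $B$, rooted at $(0,s^*)$, is locally unimodular on the time axis, but $B$ is not unimodularizable.*

**Proposition 2.4.** *Among aperiodic null recurrent chains with totally independent coupling, there is one for which $B$ is a.s. a tree, and one for which $B$ a.s. has infinitely many components. The first can be chosen so that $B$ is not unimodularizable even without marks.*

The proof of Theorem 2.1 uses the following notion.

**Definition 2.5.** A nonempty finite set $C\subset\mathcal S$ is **collapsible** if $\mathbb P[F_{0,k}(C)=\{s^*\}]>0$ for some $k\ge1$.

The last result goes beyond [2]. It assumes neither (M) nor null recurrence.

**Theorem 2.6.** *Let $W=\sup\{\sigma(C): C\text{ collapsible}\}\in[1,\infty]$. Then, for every $y$,*

$$
\mathbb P[\pi_0(y)=\infty]=\frac{\sigma(y)}{W}.
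$$

*Almost surely, $B$ contains a bi-infinite path if $W<\infty$, and contains none if $W=\infty$.*

Theorems 2.1 and 2.2 rest on two textbook facts.

**Cycle formula** [11, Section 1.7]. Let $Q$ be the matrix $P$ with column $s^*$ replaced by zeros. The unique invariant measure with $\sigma(s^*)=1$ is

$$
\sigma(y)=\sum_{n\ge0}Q^n(s^*,y)\in(0,\infty). \tag{6}
$$

Its total mass is the mean return time to $s^*$, which is infinite in the null recurrent case.

**Maximal inequality** (Ville, Doob). If $(Z_n)$ is a nonnegative martingale and $a>0$, then $\mathbb P[Z_n\ge a\text{ for some }n]\le \mathbb E[Z_0]/a$.

## 3. Properties of the Null Recurrent Bridge Graph

### 3.1. The Backward Martingale

**Lemma 3.1.** *Inequality (1) holds for every state $y$ and every collapsible set $C$.*

*Proof.* Let $\mathcal G_n$ be generated by $F_{-1},\dots,F_{-n}$, and put

$$
A_n=\{x:F_{-n,0}(x)=y\},\qquad\text{so that}\qquad \pi_0(y)=\#\{n\ge 0:s^*\in A_n\}.
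$$

One has $A_{n+1}=F_{-n-1}^{-1}(A_n)$, and $F_{-n-1}$ is independent of $\mathcal G_n$. Since $\sigma P=\sigma$,

$$
\mathbb E[\sigma(A_{n+1})\mid\mathcal G_n]=\sum_{x}\sigma(x)\sum_{z\in A_n}p_{xz}=\sigma(A_n).
$$

So $\sigma(A_n)$ is a nonnegative martingale started at $\sigma(y)$.

Choose $k$ with $\varepsilon=\mathbb P[F_{0,k}(C)=\{s^*\}]>0$. Each time that $s^*\in A_n$, the next $k$ maps into the past give a fresh chance that $C\subset A_{n+k}$. To make this precise, let $N_1$ be the first $n\ge0$ with $s^*\in A_n$, and let $N_{j+1}$ be the first $n\ge N_j+k$ with $s^*\in A_n$. If $N_j=n<\infty$, say that trial $j$ succeeds when $F_{-n-k,-n}(C)=\{s^*\}$. In that case $C\subset A_{n+k}$.

The event that $N_j=n$ and the first $j-1$ trials fail belongs to $\mathcal G_n$, and $F_{-n-k,-n}$ is independent of $\mathcal G_n$. By induction,

$$
\mathbb P[N_j<\infty\text{ and the first }j\text{ trials fail}]\le(1-\varepsilon)^j.
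$$

On $\{\pi_0(y)=\infty\}$ every $N_j$ is finite, so a.s. some trial succeeds. The maximal inequality now gives

$$
\mathbb P[\pi_0(y)=\infty]\le\mathbb P[\sigma(A_n)\ge\sigma(C)\text{ for some }n]\le\frac{\sigma(y)}{\sigma(C)}.\qquad\square
$$

### 3.2. One-Endedness

*Proof of Theorem 2.1.* By recurrence, the trajectories of $(0,x)$ and $(0,x')$ a.s. reach the time axis, and hence enter $B$. If $B$ is connected, they meet. So (M) holds under either assumption.

Every nonempty finite set $C$ is then collapsible, by induction on $|C|$. For singletons this is irreducibility. If $|C|\ge2$, then (M) gives an $n$ such that $|F_{0,n}(C)|<|C|$ with positive probability. As there are countably many finite sets, $\mathbb P[F_{0,n}(C)=C']>0$ for some fixed $C'$ with $|C'|<|C|$. The set $C'$ is collapsible and the maps $(F_t)_{t\ge n}$ are independent of $F_{0,n}$, so $C$ is collapsible.

Since $\sigma(\mathcal S)=\infty$, letting $C$ increase to $\mathcal S$ in (1) gives $\pi_0(y)<\infty$ a.s. Part 1 follows by shifting time. Part 3 follows from part 1, because $\pi_t$ has support $B_t$ and infinite total mass.

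Each descendant of $(t,y)$ in $B$ lies on one of the $\pi_t(y)$ finite trajectory segments that lead from the time axis to $(t,y)$. So there are finitely many descendants. A self-avoiding path that steps from a vertex to a child can afterwards step only to children, and is therefore finite. Hence the only infinite self-avoiding path starting at a vertex is its trajectory. This proves part 2. $\square$

### 3.3. Unimodularity

The obstruction below is the one found in [2], with the mass transport written out.

*Proof of Proposition 2.3.* Put $o_t=(t,s^*)$. A time shift gives $\mathbb E\,g(B,o_0,o_t)=\mathbb E\,g(B,o_{-t},o_0)$. Summing over $t$ proves local unimodularity.

By Theorem 2.1, the parent of a vertex is determined by the unmarked tree: it is the neighbor in the direction of the end. Say that two vertices are in the same **foil** if they have the same $n$-th ancestor for some $n$. As $B$ is connected, its foils are the sets $\{t\}\times B_t$. Each is infinite and contains exactly one vertex marked $s^*$.

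Suppose that a unimodular graph had these properties. Let $g(G,u,v)$ be the indicator that $v$ is the vertex marked $s^*$ in the foil of $u$. The left side of (5) equals $1$. The sum on the right side takes only the values $0$ and $\infty$, so its mean cannot be $1$. $\square$

## 4. Steady States of $H^T$ and $H^P$

Apart from the finiteness of $\pi_t$, Theorem 2.2 comes from the same counting as in [2], which can be read directly from (2).

*Proof of Theorem 2.2.* The pair $(\tau_t,\pi_t)$ is a fixed measurable function of $(F_{t-1},F_{t-2},\dots)$. This gives stationarity and independence.

Pass from $t$ to $t+1$ in (2). Each atom with index $s\le t$ is moved by $F_t$, and in the taboo sum it is deleted if it lands on $s^*$. The new index $s=t+1$ contributes $\delta_{s^*}$. This is (3).

The term with index $s=t-n$ has mean mass $P^n(s^*,y)$ at $y$ in $\pi_t$, and $Q^n(s^*,y)$ in $\tau_t$. Summing over $n$ gives (4), by recurrence, irreducibility and (6). Finally, $\tau_t(y)$ is a.s. finite because its mean is finite, and the claim for $\pi_t(y)$ is part 1 of Theorem 2.1. $\square$

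## 5. Arbitrary Couplings and the Positive Recurrent Case

*Proof of Theorem 2.6.* Lemma 3.1 gives $\mathbb P[\pi_0(y)=\infty]\le\sigma(y)/W$. If $W=\infty$, this probability is zero, and the last paragraph of the proof of Theorem 2.1 excludes bi-infinite paths.

Suppose that $W<\infty$, and keep the notation of Lemma 3.1. By irreducibility, a nonempty finite set that is sent to $y$ with positive probability is collapsible. There are countably many finite sets, so a.s. every nonempty finite subset of $A_n$ is collapsible. Hence $\sigma(A_n)\le W$ a.s.

The events $E_m=\{s^*\in A_n\text{ for some }n\ge m\}$ decrease to $\{\pi_0(y)=\infty\}$. If $E_m$ fails and $x\in A_{m+r}$, then the trajectory of $(-m-r,x)$ avoids $s^*$ during its first $r$ steps, and is at $y$ after $m$ further steps. The probability that it behaves in this way is $(Q^rP^m)(x,y)$. Therefore

$$
\sigma(y)=\mathbb E[\sigma(A_{m+r})]\le W\,\mathbb P[E_m]+(\sigma Q^rP^m)(y).
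$$

By (6), the last term equals $\sum_{n\ge r}(Q^nP^m)(s^*,y)$. This is the tail of a series with sum $(\sigma P^m)(y)=\sigma(y)<\infty$. Letting $r\to\infty$ and then $m\to\infty$ proves the formula.

The event that some $\pi_t(y)$ is infinite is shift-invariant and has positive probability. It has probability one because an i.i.d. sequence is ergodic. The number of children of $(t+1,y)$ in $B$ is at most $(F_t)_*\tau_t(y)$, which has mean $\sigma(y)$ by Theorem 2.2. So $B$ is a.s. locally finite. By König's lemma, a vertex with infinitely many descendants lies on a bi-infinite path. $\square$

**Remark.** Three special cases illustrate the formula.

1. If $P$ is positive recurrent and (M) holds, then $W=\sigma(\mathcal S)$. The formula gives the stationary distribution, in agreement with the perfect sample of [4]. For positive recurrent chains with other couplings, compare [6, Theorem 3.1].
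2. Consider the lazy random walk on $\mathbb Z$ in which all states use the same increment, an example from [2]. Here $\sigma\equiv1$ and only singletons are collapsible, so $W=1$ and $\pi$ is infinite everywhere. Theorem 2.1 therefore needs some assumption beyond null recurrence.
3. If $\sigma$ is unbounded, singletons already give $W=\infty$. The conclusions of Theorem 2.1 then hold for every coupling.

## 6. Appendix

### 6.1. Proof of Proposition 2.4

The example is a variant of the renewal chain of [2]. The square-summability argument and the threshold $1/2$ are known; see Hammond and Sheffield [8].

Fix $0<\alpha<1$ and define $(a_k)_{k\ge1}$ by $\sum_k a_kz^k=1-(1-z)^\alpha$. These numbers are positive and form a probability distribution with infinite mean. Attach to $s^*$ one directed loop of each length $k\ge1$, the loops being otherwise disjoint. From $s^*$, the chain chooses loop $k$ with probability $a_k$ and goes around it deterministically.

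This chain is irreducible, aperiodic and null recurrent. Only the transition out of $s^*$ is random, so the coupling is totally independent. In particular, two trajectories evolve as independent copies of the chain until they meet. The sequence $u_n=P^n(s^*,s^*)$ has generating function $(1-z)^{-\alpha}$, so $u_n\sim n^{\alpha-1}/\Gamma(\alpha)$.

*The case $\alpha\ge1/2$.* The chain formed by two independent copies is irreducible by aperiodicity, and recurrent because $\sum_n u_n^2=\infty$. It hits the diagonal a.s. from every starting point. So $B$ is a.s. a tree.

*The case $\alpha<1/2$.* Every state other than $s^*$ has a single predecessor, so trajectories can merge only at $s^*$. The trajectories of $(-k,s^*)$ and $(0,s^*)$ thus meet with probability at most

$$
\sum_{n\ge0}u_nu_{n+k}\le\Big(\sum_{n\ge0}u_n^2\Big)^{1/2}\Big(\sum_{n\ge k}u_n^2\Big)^{1/2},
$$

which tends to $0$ as $k\to\infty$. For fixed $m$, the trajectories of $(jk,s^*)$, $1\le j\le m$, are then pairwise disjoint with probability tending to one. So $B$ a.s. has infinitely many components.

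*Removing the marks.* Let $\alpha\ge1/2$. As in Subsection 3.3, the foils are infinite and are determined by the unmarked tree. Call a vertex *branching* if its degree is at least three. Branching vertices exist, because the trajectories from one foil merge. They lie on the time axis, so each foil contains at most one.

Suppose that a unimodular graph had these properties. Apply (5) to the indicator that $v$ is a branching vertex in the foil of $u$. The left side is at most $1$, and the sum on the right is infinite when the root is branching. So the root is a.s. not branching. Now apply (5) to $g(G,u,v)=\mathbf 1\{u\text{ is branching}\}$. The left side is $0$, while the right side is at least $1$. This is a contradiction. $\square$

## References

[1] Aldous, D. and Lyons, R. (2007). Processes on unimodular random networks. *Electron. J. Probab.* **12** 1454–1508.

[2] Baccelli, F., Haji-Mirsadeghi, M.-O. and Khaniha, S. (2024). Coupling from the past for the null recurrent Markov chain. *Ann. Appl. Probab.* **34** 3631–3664. Statement numbers refer to arXiv:2203.13585.

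[3] Baccelli, F., Haji-Mirsadeghi, M.-O. and Khezeli, A. (2018). Eternal family trees and dynamics on unimodular random graphs. *Contemp. Math.* **719** 85–127.

[4] Baccelli, F., Haji-Mirsadeghi, M.-O. and Murphy, J. T. (2019). Doeblin trees. *Electron. J. Probab.* **24** 1–36.

[5] Baccelli, F. and Khezeli, A. (2026). Indistinguishability in one-or-two-ended forests on unimodular random graphs. arXiv:2603.19717.

[6] Chemnitz, R., Engel, M. and Olicón-Méndez, G. (2024). Random attractors on countable state spaces. arXiv:2405.19898.

[7] Friedman, J. (1990). On the road coloring problem. *Proc. Amer. Math. Soc.* **110** 1133–1135.

[8] Hammond, A. and Sheffield, S. (2013). Power law Pólya's urn and fractional Brownian motion. *Probab. Theory Related Fields* **157** 691–719.

[9] Hutchcroft, T. (2020). Non-intersection of transient branching random walks. *Probab. Theory Related Fields* **178** 1–23.

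[10] Kuksin, S. and Shirikyan, A. (2012). *Mathematics of Two-Dimensional Turbulence.* Cambridge University Press.

[11] Norris, J. R. (1997). *Markov Chains.* Cambridge University Press.

[12] Propp, J. and Wilson, D. (1996). Exact sampling with coupled Markov chains and applications to statistical mechanics. *Random Structures Algorithms* **9** 223–252.
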